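\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\title{Balancing games and long chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V\subset\RR^n$ be a finite set with no parallel vectors, and let $T\subset\RR^n$ be a closed set containing $t+v$ or $t-v$ for all $t\in T$ and $v\in V$. B\'ar\'any and Lim proved that every extreme point of $C=\cl\conv T$ lies in a translate of the set of subset sums of $V$ that is contained in $C$. We give a short proof by induction on $|V|$, based on the concavity of the length of parallel chords of a planar convex set. It shows more: if $C$ contains no line, then it is a union of translates of the zonotope generated by $V$. We also give short, computer-free proofs of their two applications, to a balancing game and to colouring the $m$-sets of a $2m$-set.
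\end{abstract}

\section{Introduction}

The balancing game $G(V,K)$, which goes back to Spencer~\cite{Spen}, is specified by a set of vectors $V\subset\RR^n$ and a convex set $K\subset\RR^n$. A point starts at the origin. In every round Pusher names some $v\in V$, and Chooser moves the point by $v$ or by $-v$. Chooser wins if the point stays in $K$ forever, and otherwise Pusher wins. The following notion comes from B\'ar\'any~\cite{Bar79}.

\begin{defn}
A set $T\subset\RR^n$ is \emph{$V$-closed} if it contains at least one of $t+v$ and $t-v$ for every $t\in T$ and $v\in V$.
\end{defn}

Chooser has a winning strategy exactly when some $V$-closed set $T$ satisfies $0\in T\subset K$, see~\cite{Bar79}. Indeed, she can stay in such a set forever, and conversely the positions that can occur under a winning strategy form such a set. For finite $V$ put
\[
P(V)=\Big\{\sum_{v\in V}\alpha_v v:\alpha_v\in\{0,1\}\Big\},\qquad
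Z(V)=\Big\{\sum_{v\in V}\alpha_v v:\alpha_v\in[0,1]\Big\}.
\]
The translates of $P(V)$ are the basic examples of $V$-closed sets, and the zonotope $Z(V)$ is the convex hull of $P(V)$. Our standing assumption is that
\begin{equation}\label{eq:nonpar}
V\mbox{ is finite and no two of its vectors are parallel}.
\end{equation}
The zero vector affects none of these notions, so we also take $0\notin V$. The aim of this paper is a short proof of the main theorem of B\'ar\'any and Lim~\cite{BL}.

\begin{thm}[\cite{BL}]\label{th:main}
Let $V$ satisfy \eqref{eq:nonpar}, let $T\subset\RR^n$ be closed and $V$-closed, and let $x$ be an extreme point of $C=\cl\conv T$. Then $x\in t+P(V)\subset C$ for some $t\in\RR^n$.
\end{thm}

We deduce it from a stronger statement, which is about all points of $C$ and is better suited to induction.

\begin{thm}\label{th:summand}
Let $V$ satisfy \eqref{eq:nonpar} and let $T\subset\RR^n$ be $V$-closed. If $C=\cl\conv T$ contains no line, then $C=D+Z(V)$ for some closed convex set $D$.
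\end{thm}

For bounded $T$ a version of Theorem~\ref{th:main} is in \cite{Bar79}. The proof in \cite{BL} has three stages. Straszewicz's theorem and a limit argument reduce the problem to exposed points. The planar case is handled by ordering edges by slope and comparing two zonotopes, with several cases according to the recession cone. Generic projections and a separation argument then give higher dimensions. Here we instead remove the segments $[0,v]$ from $C$ one at a time. All that has to be checked is that removing one segment does not obstruct the removal of another. This is Lemma~\ref{l:peel}, and it comes down to where a concave function of one variable takes its minimum. Sections~\ref{sec:vclos} and~\ref{sec:proof} contain the whole proof. The abstract of \cite{BL} states the result with $\conv T$ in place of $C$ in the conclusion, and we derive that sharper form in the Appendix.

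\medskip
Theorem~\ref{th:summand} says that $Z(V)$ is a Minkowski summand of $C$, and summands are a classical subject, see \cite[Section 3.2]{Schn}. The description of segment summands by chords is well known. The Shephard--Weil--Schneider criterion decides from the edges of a polytope whether it is a summand of a given convex body, and Grzybowski and Urba\'nski \cite[Theorem 5.2]{GU} extended it to closed convex sets without lines. The statement about convex sets that our induction proves is essentially the zonotope case of their result, so what is offered here is the direct argument, which uses neither criterion. Zonotopal summands of polytopes are studied by Deza and Pournin~\cite{DP}.

\medskip
We also reprove the two applications in \cite{BL}. The first concerns the sets
\begin{equation}\label{eq:game}
V=\{v\in\{-1,1\}^n:v_1=1\},\qquad K_M=(-\infty,M]^n,
\end{equation}
where $n\ge2$. Write $b=\binom{n-1}{\floor{n/2}}$. By Lucas's theorem $\binom{p+q}{p}$ is odd exactly when the binary expansions of $p$ and $q$ have no common digit $1$. So $b$ is odd exactly when $n$ is a power of 2, and the three cases in \cite{BL} combine into one formula.

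\begin{thm}[\cite{BL}]\label{th:game}
For the sets in \eqref{eq:game}, Chooser has a winning strategy in $G(V,K_M)$ precisely when $M\ge 2^{n-2}-\floor{b/2}$.
\end{thm}

Given a Red-Blue colouring of the $m$-sets of a $2m$-set, the \emph{excess} of a point is the number of Red sets containing it minus the number of Blue sets containing it.

\begin{thm}[\cite{BL}]\label{th:comb}
For every $m\ge2$ there is such a colouring in which complementary sets get different colours and the following holds.
\begin{enumerate}
\item If $m$ is not a power of 2, then all points have excess $0$.
\item If $m$ is a power of 2, then $m/2$ points have excess $3$ and the others have excess $-1$.
\end{enumerate}
\end{thm}

In the language of regular intersecting families, the first part is due to Brace and Daykin~\cite{BD}, see Ihringer and Kupavskii \cite[Section 4.2]{IK}. In \cite{BL} the signs needed for these two theorems come from a lattice argument and a greedy choice, and in small dimensions from a SAT solver, after grouping the vectors into orbits under rotation of the coordinates. In Sections~\ref{sec:game} and~\ref{sec:comb} we rotate all coordinates but one. This device is familiar from the cycle lemma proof of the formula for the Catalan numbers, and it gives explicit signs in every dimension.

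\section{$V$-closed sets and chords}\label{sec:vclos}

We need one standard fact about unbounded convex sets, see \cite[Theorems 8.3 and 8.4]{Rock}.

\begin{fact}\label{f:ray}
An unbounded closed convex set in $\RR^n$ contains a halfline. If a closed convex set contains a halfline, then it contains the halfline of the same direction starting at any of its points.
\end{fact}

For $v\ne0$, a \emph{$v$-chord} of a closed convex set $C$ is a nonempty intersection of $C$ with a line parallel to $v$. Call $C$ \emph{$v$-thick} if each of its $v$-chords has length at least $\norm v$, possibly infinite. A closed convex set of the form $A+[0,v]$ is clearly $v$-thick. Conversely, every $v$-chord of a $v$-thick set $C$ is the union of the translates of $[0,v]$ that it contains, and so
\begin{equation}\label{eq:peel}
C=B+[0,v],\quad\mbox{where } B=C\cap(C-v).
\end{equation}

\begin{lem}\label{l:thick}
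If $T$ is $V$-closed, then $\cl\conv T$ is $v$-thick for every $v\in V$.
\end{lem}
{\bf Proof.} Let $S=T\cap(T-v)$. As $T$ is $V$-closed, $T=S+\{0,v\}$. Hence $\conv T=\conv S+[0,v]$, and since the segment is compact, $\cl\conv T=(\cl\conv S)+[0,v]$.\qed

\begin{lem}\label{l:peel}
Let $B\subset\RR^n$ be a closed convex set containing no line, and let $u,v$ be linearly independent. If $B+[0,v]$ is $u$-thick, then so is $B$.
\end{lem}
{\bf Proof.} Each $u$-chord of $B$ lies in a two-dimensional plane $E$ parallel to $u$ and $v$, and $(B+[0,v])\cap E=(B\cap E)+[0,v]$. Choosing affine coordinates in $E$, we may therefore assume that $B\subset\RR^2$, $v=(1,0)$ and $u=(0,1)$.

If $B$ contains a vertical halfline, then all its vertical chords are infinite by Fact~\ref{f:ray}, and we are done. Otherwise, by the same fact, $B$ meets every strip $[-r,r]\times\RR$ in a compact set. So its projection $I$ to the horizontal axis is a closed interval, and
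\[
B=\{(s,y): s\in I,\ f(s)\le y\le g(s)\}
\]
with $f:I\to\RR$ convex and $g:I\to\RR$ concave. The chord length $\ell=g-f$ is concave and nonnegative, and we have to show that $\ell\ge1$.

This holds at any endpoint of $I$. Indeed, a leftmost vertical chord of $B$ is also a chord of $B+[0,v]$, and so is a rightmost one after translation by $v$. If $I$ is bounded, concavity now gives $\ell\ge 1$ on all of $I$. If $I$ is a halfline, then $\ell$ cannot decrease as we move away from the endpoint, since by concavity it would then become negative. So again $\ell\ge1$. Finally, if $I=\RR$, the same reasoning in both directions shows that $\ell$ is constant. Then $g=f+\ell$ is both concave and convex, so its graph is a line in $B$, which is excluded.\qed

\section{Proof of Theorems~\ref{th:summand} and~\ref{th:main}}\label{sec:proof}

{\bf Proof} of Theorem~\ref{th:summand}. By Lemma~\ref{l:thick} it is enough to prove the following: a closed convex set $C$ that contains no line and is $v$-thick for all $v\in V$ equals $D+Z(V)$ for some closed convex $D$. We use induction on $|V|$, taking $D=C$ when $V$ is empty.

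Pick $v\in V$ and write $C=B+[0,v]$ as in \eqref{eq:peel}. The set $B\subset C$ is closed and convex and contains no line. By Lemma~\ref{l:peel} it is $u$-thick for all $u\in V\setminus\{v\}$. Thus $B=D+Z(V\setminus\{v\})$ by induction, and $C=D+Z(V)$.\qed

\bigskip\noindent
{\bf Proof} of Theorem~\ref{th:main}. No line in $C$ passes through the extreme point $x$, so by Fact~\ref{f:ray} there is no line in $C$ at all. Theorem~\ref{th:summand} gives
\[
x=t+\sum_{v\in V}\alpha_vv,\quad\mbox{with }\alpha_v\in[0,1]\mbox{ and } t+Z(V)\subset C.
\]
If $0<\alpha_v<1$ for some $v$, then varying $\alpha_v$ moves $x$ in both directions along a segment in $C$, which is impossible. So every $\alpha_v$ is $0$ or $1$, and $x\in t+P(V)\subset C$.\qed

\section{The game with $\pm1$ vectors}\label{sec:game}

Here we prove Theorem~\ref{th:game}, so $V$ and $K_M$ are as in \eqref{eq:game}. All positions are integer points, so we may assume $M\in\ZZ$. With $\one=(1,\ldots,1)$ and $\sgn 0=0$ we have
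\begin{equation}\label{eq:majority}
\sum_{v\in V}\sgn(v\cdot\one)\,v=b\one .
\end{equation}
Indeed, the summand does not change when $v$ is replaced by $-v$. So the $i$th coordinate is $\sum\sgn(1+\sigma)$, taken over the $\pm1$ vectors with $v_i=1$, where $\sigma$ is the sum of the other $n-1$ coordinates. The terms with $|\sigma|\ge2$ cancel by symmetry, those with $\sigma=-1$ vanish, and there are $b$ terms with $\sigma\in\{0,1\}$.

The translates of $Z(V)$ and $P(V)$ with centre $c$ consist of the points $c+\frac12\sum_{v}\lambda_vv$ with $\lambda_v\in[-1,1]$ and $\lambda_v\in\{-1,1\}$, respectively. As $|V|=2^{n-1}$, each of them lies in $K_M$ if and only if
\begin{equation}\label{eq:centre}
c_i\le M-2^{n-2}\quad\mbox{for all } i.
\end{equation}
As in \cite{BL}, both bounds come from such translates.

\subsection{Pusher's side}

Suppose Chooser has a winning strategy, and take a $V$-closed set $T$ with $0\in T\subset K_M$. Since $K_M$ is closed and convex and contains no line, Theorem~\ref{th:summand} gives a translate of $Z(V)$ that contains $0$ and lies in $K_M$. If $c$ is its centre, then \eqref{eq:majority} and \eqref{eq:centre} give
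\[
0\le c\cdot\one+\frac12\sum_{v\in V}|v\cdot\one|\le n(M-2^{n-2})+\frac{nb}2 .
\]
As $M$ is an integer, $M\ge2^{n-2}-\floor{b/2}$.

\subsection{Chooser's side}

Now let $M\ge2^{n-2}-\floor{b/2}$. It suffices to find signs $\eps_v$ such that every coordinate of $z=\sum_{v\in V}\eps_vv$ is at least $2\floor{b/2}$. For then the translate of $P(V)$ with centre $-z/2$ is $V$-closed, contains $0$, and lies in $K_M$ by \eqref{eq:centre}.

Take $\eps_v=\sgn(v\cdot\one)$ whenever this is nonzero. By \eqref{eq:majority} these vectors contribute $b\one$ to $z$, which settles odd $n$. For even $n$ the next lemma supplies the remaining signs and completes the proof of Theorem~\ref{th:game}.

\begin{lem}\label{l:middle}
Let $n=2m$, $V_0=\{v\in V:v\cdot\one=0\}$ and $w=(2m-1,-1,\ldots,-1)$. There are signs $\eps_v$ such that $\sum_{v\in V_0}\eps_vv$ equals $0$ if $b$ is even, and equals $w$ if $b$ is odd.
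\end{lem}
{\bf Proof.} Split $V_0$ into orbits under cyclic rotation of the last $2m-1$ coordinates. These coordinates add up to $-1$, so they cannot consist of two or more copies of one block. Hence every orbit has $2m-1$ elements, and its sum is $w$. Since $|V_0|=b$, the number of orbits has the same parity as $b$. List the orbits in any order and give them the signs $+,-,+,\ldots$ alternately.\qed

\section{An explicit colouring, proof of Theorem~\ref{th:comb}}\label{sec:comb}

Let $n=2m$. Given signs on $V_0$, colour the set of positive coordinates of $\eps_vv$ Red and its complement Blue, for each $v\in V_0$. This colours every $m$-set exactly once, and the vector of excesses is $\sum_{v\in V_0}\eps_vv$. So Lemma~\ref{l:middle} proves the first part.

\medskip
Let $m\ge2$ be a power of 2. Label the first coordinate by $*$ and the others, in order, by the residues modulo $2m-1$, and let $e_*,e_j$ be the corresponding unit vectors. Let $u_j\in V_0$ be positive exactly at $*,j+1,\ldots,j+m-1$. The vectors $u_j$ form an orbit. We list it first in the proof of Lemma~\ref{l:middle}, so that they all have sign $+$. Observe that
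\[
u_j+u_{j+m-1}=2e_*-2e_j .
\]
Reverse the signs of the $m-2$ distinct vectors $u_j,u_{j+m-1}$ with $1\le j\le m/2-1$. The vector of excesses changes from $w$ to $w+4\sum_{j=1}^{m/2-1}(e_j-e_*)$. This equals $3$ at the $m/2$ coordinates $*,1,\ldots,m/2-1$, and $-1$ at all others.\qed

\appendix
\section{Appendix: removing the closure}

Here we show that the translate in Theorem~\ref{th:main} can be found inside $\conv T$. Nothing above depends on this. Let $V,T,C$ and $x$ be as in that theorem. The first claim is well known.

\begin{claim}\label{cl:ext}
Every extreme point of $C$ belongs to $T$.
\end{claim}
{\bf Proof.} Translate the extreme point to $0$. If $0\notin T$, then for some $r>0$ we have $\norm t\ge r$ for all $t\in T$. The set $S=\{z\in C:\norm z=r\}$ is compact, and $0\notin\conv S$ because $0$ is extreme. So there is a vector $a$ with $a\cdot z\ge1$ on $S$. For $t\in T$ we have $rt/\norm t\in S$, whence $a\cdot t\ge1$. Thus $a\cdot z\ge1$ on all of $C$, contradicting $0\in C$.\qed

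\medskip
In particular $x\in T$. Replacing a vector of $V$ by its negative only translates $P(V)$, so we may assume that $x+v\in T$ for all $v\in V$.

\begin{claim}
If $x+v\in T$ for all $v\in V$, then $x+P(V)\subset\conv T$.
\end{claim}
{\bf Proof.} We use induction on $\dim C$. By Theorem~\ref{th:summand}, $C=D+Z(V)$, so $x=t+\sum\alpha_vv$ with $t\in D$ and $\alpha_v\in[0,1]$. Both $x-\alpha_vv$ and $x+v$ lie in $C$, so every $\alpha_v$ is $0$. Hence $x\in D$ and $x+P(V)\subset C$.

Let $y\in x+P(V)$. A convex set contains the relative interior of its closure, so we are done if $y$ is in the relative interior of $C$. This covers $\dim C=0$. Otherwise $C$ has a supporting hyperplane $H$ at $y$ with $C\not\subset H$. Let $a$ be its outer normal, and put
\[
V'=\{v\in V:a\cdot v=0\},\qquad p=\sum_{v\in V,\ a\cdot v>0}v,\qquad x'=x+p .
\]
If a point $d+\sum\beta_vv$ with $d\in D$ and $\beta_v\in[0,1]$ lies in $H$, then $\beta_v=1$ whenever $a\cdot v>0$, and $\beta_v=0$ whenever $a\cdot v<0$. Therefore
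\[
y\in x'+P(V')\subset C\cap H\subset C+p .
\]
The point $x'$ is extreme in $C+p$, hence in the face $C\cap H$, and hence in $C$. By Claim~\ref{cl:ext} it belongs to $T'=T\cap H$, which is closed and $V'$-closed. It is extreme in $\cl\conv T'\subset C\cap H$, a set of smaller dimension than $C$. For $v\in V'$ we have $x'+v\in C$, so $x'-v\notin C$, and so $x'+v\in T'$. The induction hypothesis now gives $y\in x'+P(V')\subset\conv T'\subset\conv T$.\qed

\end{document}
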